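\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ }{\hfill$\Box$\bigskip}
\newcommand{\dl}{\delta_{\mathrm{lin}}}
\newcommand{\dpo}{\delta_{\mathrm{poly}}}

\begin{document}

\title{Joints and removal thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2024 Gishboliner, Jin and Sudakov proved that the minimum degree threshold
for a linear removal lemma takes just three values on $3$-chromatic graphs.
They conjectured that it takes finitely many values on the graphs of any given
chromatic number. We disprove this for every chromatic number greater than
three by determining an infinite sequence of thresholds exactly. We obtain a
similar result for polynomial removal, and show that neither threshold is monotone.
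\end{abstract}

\section{Introduction}

Throughout, $G$ is a graph of order $n$ and $H$ is a fixed graph of order $h$
without isolated vertices. Copies of $H$ are labelled. We use $\Gamma(u)$ for
neighborhoods, $\delta(G)$ for the minimum degree, and $F\vee F'$ for the join
of two graphs. The notation $F\to F'$ means that there is a homomorphism from
$F$ to $F'$. A \emph{blow-up} replaces vertices by nonempty independent sets and
edges by complete bipartite graphs. An edge is \emph{critical} if its deletion
lowers the chromatic number.

A \emph{joint} is a family of $(r+1)$-cliques with a common edge. Improving a
theorem of Erd\H{o}s \cite{Erd69}, Bollob\'{a}s and Nikiforov \cite{BoNi} found
a joint of size $n^{r-1}/r^{r+5}$ in every large graph with more edges than the
$r$-partite Tur\'{a}n graph. Their central step is that, when the minimum degree
is large, a single $K_{r+1}$ forces a large joint, because the neighborhoods of
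its vertices must overlap. We apply this idea to a problem on the removal lemma.

Call $G$ \emph{$\varepsilon$-far} from being $H$-free if at least
$\varepsilon n^{2}$ edges must be deleted to destroy all copies of $H$. Fox and
Wigderson \cite{FoWi} defined the \emph{linear removal threshold} $\dl(H)$ as
the infimum of those $\gamma$ for which there is $c>0$ with the following
property: for all $\varepsilon>0$, every $\varepsilon$-far graph $G$ with
$\delta(G)\geq\gamma n$ contains at least $c\varepsilon n^{h}$ copies of $H$.
Allowing $c\varepsilon^{C}$ in place of $c\varepsilon$, with $C$ constant,
defines the \emph{polynomial removal threshold} $\dpo(H)$. They proved that
\[
\dl(K_{r+1})=\dpo(K_{r+1})=\theta_{r},\qquad\text{where }\theta_{r}=\frac{2r-3}{2r-1}.
\]

The chromatic threshold takes only three values for each chromatic number
\cite{ABGKM}, and Fox and Wigderson asked whether the removal thresholds also
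take finitely many. Gishboliner, Jin and Sudakov \cite{GJS} answered this for
$\chi(H)=3$: in that case $\dl(H)\in\{1/4,1/3,1/2\}$, whereas $\dpo$ takes
infinitely many values on odd cycles. They conjectured that $\dl$ takes finitely
many values for every chromatic number. They also asked whether the two
thresholds are monotone under taking subgraphs.

Set
\[
\gamma_{r}(k)=1-\frac{2k-1}{(2k-1)r-k+1},
\]
and note that $\gamma_{r}(k)$ decreases strictly to $\theta_{r}$ as
$k\to\infty$. We shall prove that for all $r\geq3$ and $i\geq2$ there is a graph
$H$ with $\chi(H)=r+1$ and
\[
\dl(H)=\gamma_{r}(9i-5).
\]
Hence the conjecture fails in every case left open in \cite{GJS}.

We shall also prove that, for every $r\geq2$, the threshold $\dpo$ takes
infinitely many values greater than $\theta_{r}$ on $(r+1)$-chromatic graphs. It
follows that neither threshold is monotone.

\section{Preliminary results}

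We need the counting form of a theorem of Erd\H{o}s \cite{Erd64}, which follows
from $p$ applications of H\"{o}lder's inequality. If
$\mathcal{K}\subset V(G)^{p}$ and $|\mathcal{K}|\geq\xi n^{p}$, then at least
\begin{equation}
\xi^{h^{p}}n^{ph}\label{box}
\end{equation}
of the $p\times h$ arrays of vertices are such that every choice of one entry
from each row belongs to $\mathcal{K}$. In particular, if $J$ has order $p$,
$H\to J$, and there are $\xi n^{p}$ homomorphisms $J\to G$, then there are at
least $\xi^{h^{p}}n^{h}$ homomorphisms $H\to G$.

\subsection{Joints and upper bounds on the thresholds}

The first lemma is the version of the joint lemma of \cite{BoNi} with the best
possible degree condition, which was found in \cite{FoWi}. We include a short proof.

\begin{lemma}
\label{lejoint}Let $r\geq2$ and $\eta>0$. If $\delta(G)\geq(\theta_{r}+\eta)n$
and $K_{r+1}\subset G$, then some edge of $G$ lies in at least
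$(\eta n)^{r-1}/(r+1)!$ cliques of order $r+1$.
\end{lemma}

\begin{proof}
Let $D=n-\delta(G)$. Fix an $(r+1)$-clique and call its vertices old. While the
current clique has at least three old vertices, select three of them. The number
of vertices adjacent to at least two of these three, and to all the other $r-2$
vertices of the clique, is at least
\[
n-(r-2)D-\frac{3}{2}D\geq\eta n.
\]
Choose such a vertex, call it new, and exchange it for one of the three so as to
keep a clique. A vertex may be exchanged for itself.

After $r-1$ steps the new vertices form a clique with two old ones. There are at
least $(\eta n)^{r-1}$ possible sequences of new vertices and $\binom{r+1}{2}$
old pairs. For a given pair, each clique arises from at most $(r-1)!$ sequences.
\end{proof}

Next we delete the edges that carry large joints. Cleaning arguments of this
kind appear in \cite{FoWi} and \cite{GJS}.

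\begin{lemma}
\label{leclean}For $r\geq2$ and $\theta_{r}<\gamma'<\gamma<1$ there is $c>0$
such that, if $\delta(G)\geq\gamma n$ and $G$ is $\varepsilon$-far from being
$H$-free, then one of the following holds:

(i) at least $c\varepsilon n^{2}$ edges of $G$ each lie in at least $cn^{r-1}$
cliques of order $r+1$;

(ii) $G$ has a $K_{r+1}$-free subgraph $G'$ with $H\subset G'$ and
$\delta(G')\geq\gamma'n$.
\end{lemma}

\begin{proof}
Set
\[
\eta=\min\left\{\frac{\gamma-\gamma'}{2},\gamma'-\theta_{r}\right\},\qquad
c=\min\left\{\frac{\eta^{2}}{4},\frac{(\eta/3)^{r-1}}{(r+1)!}\right\}.
\]
Call an edge heavy if it lies in at least $cn^{r-1}$ cliques of order $r+1$. If
(i) fails, at most $\eta\varepsilon n/2$ vertices meet $\eta n$ or more heavy
edges. Let $G'$ be obtained by deleting these vertices and all heavy edges.

Fewer than $\varepsilon n^{2}$ edges are lost, so $H\subset G'$. Since
$\varepsilon<1$, we have $\delta(G')\geq(\gamma-2\eta)n\geq\gamma'n$. In
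particular, $G'$ has more than $n/3$ vertices. If $G'$ contained a $K_{r+1}$,
Lemma \ref{lejoint} would give a heavy edge in $G'$.
\end{proof}

\begin{theorem}
\label{thup}Let $\chi(H)=r+1\geq3$ and $\theta_{r}\leq\gamma_{0}<1$. Suppose
that for every $\gamma'>\gamma_{0}$ there is $\xi>0$ such that every
$K_{r+1}$-free graph $G$ with $\delta(G)\geq\gamma'n$ and $H\subset G$ admits at
least $\xi n^{h}$ homomorphisms $H\to G$. Then $\dpo(H)\leq\gamma_{0}$. If $H$
has a critical edge, then also $\dl(H)\leq\gamma_{0}$.
\end{theorem}

\begin{proof}
Fix $\gamma_{0}<\gamma'<\gamma<1$, and let $G$ be $\varepsilon$-far from being
$H$-free, with $\delta(G)\geq\gamma n$. If there are $\zeta n^{h}$ homomorphisms
$H\to G$, then there are at least $(\zeta/2h^{2})^{h}n^{h}$ copies of $H$.
Indeed, for $n\geq2h^{2}/\zeta$ at least half of the homomorphisms are
injective, and for smaller $n$ one copy is enough.

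Apply Lemma \ref{leclean}. In case (ii) the hypothesis gives at least
$\xi(n/3)^{h}$ homomorphisms, which suffices for both assertions. In case (i)
there are at least $c^{2}\varepsilon n^{r+1}$ homomorphisms $K_{r+1}\to G$.
Since $H\to K_{r+1}$, the first assertion follows from (\ref{box}).

It remains to treat case (i) when $H$ has a critical edge $ab$. We may assume
that $n$ is large in terms of $c$ and $H$, as otherwise one copy is again
enough. Color $H-ab$ with $1,\dots,r$. The vertices $a,b$ receive the same
color, say $1$.

Let $uv$ be one of the edges given by (i). Let $\mathcal{K}$ be the set of
ordered cliques $(z_{1},\dots,z_{r})$ with
$z_{2},\dots,z_{r}\in\Gamma(u)\cap\Gamma(v)$. Any $r-1$ vertices have at least
$n/(2r-1)$ common neighbors, so $|\mathcal{K}|\geq cn^{r}/(2r-1)$. Send $a,b$ to
$u,v$, and send the other vertices of color $j$ to distinct places in row $j$ of
an array counted by (\ref{box}). This gives $\Omega(n^{h-2})$ homomorphisms, of
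which $O(n^{h-3})$ are not injective. Summing over $uv$, we obtain
$\Omega(\varepsilon n^{h})$ copies of $H$.
\end{proof}

\subsection{Andr\'{a}sfai and Vega graphs}

The \emph{Andr\'{a}sfai graph} $A_{m}$ has vertices $1,\dots,3m-1$, taken modulo
$3m-1$, with $\Gamma(j)=\{j+m,\dots,j+2m-1\}$. Its independence number is $m$.
Observe that
\begin{equation}
\Gamma(j-m),\ \Gamma(j),\ \Gamma(j+m)\text{ cover }j\text{ twice and every other
vertex once.}\label{cover}
\end{equation}
Also, $A_{m}$ has no induced hexagon. Indeed, three independent vertices lie in
an arc of at most $m$ vertices, and every common neighbor of the outer two is
adjacent to the middle one.

For $i\geq2$, split $V(A_{i})$ into
\[
P_{1}=\{1,\dots,i\},\quad P_{2}=\{i+1,\dots,2i\},\quad P_{3}=\{2i+1,\dots,3i-1\}.
\]
The graph $\Upsilon_{i}$, of order $3i+7$, is obtained from $A_{i}$ by adding
vertices $x,y$ and $a_{t},b_{t}$ for $t=1,2,3$. We join $a_{t}$ and $b_{t}$ to
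all of $P_{t}$, and add the edges $xy$, $xa_{t}$, $yb_{t}$, and $a_{s}b_{t}$ for
$s\neq t$. The \emph{Vega graphs} of index $i$, introduced in \cite{BrPi}, are
$\Upsilon_{i}$ and the three graphs obtained from it by deleting $y$, or $2i$,
or both.

Andr\'{a}sfai and Vega graphs are maximal triangle-free, and distinct vertices
have distinct neighborhoods. Hence, in these graphs,
\begin{equation}
\text{any two distinct vertices are joined by a walk of length }3.\label{walk}
\end{equation}
This is clear for adjacent vertices. For nonadjacent $p,q$ we may assume that
there is $z\in\Gamma(p)\setminus\Gamma(q)$, and then $z$ and $q$ have a common neighbor.

The next theorem is due to Brandt and Thomass\'{e} \cite{BrTh} for $r=2$ (see
also \cite{LPR}). The extension to $r\geq3$ is due to Goddard and Lyle
\cite{GoLy} and to Nikiforov \cite{Nik}.

\begin{theorem}
\label{thBT}Let $r\geq2$. Every maximal $K_{r+1}$-free graph $G$ with
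$\delta(G)>\theta_{r}n$ is a blow-up of $T\vee K_{r-2}$, where $T$ is an
Andr\'{a}sfai graph or a Vega graph.
\end{theorem}

We shall use four identities for overlapping neighborhoods in $\Upsilon_{i}$.
Call $x,y,1,2i$ the \emph{light} vertices. Give each light vertex $z$ a partner
$z^{\ast}$ by pairing $x$ with $y$ and $1$ with $2i$, and set
\[
S_{x}=\{a_{1},a_{2},a_{3}\},\ \ S_{y}=\{b_{1},b_{2},b_{3}\},\ \
S_{1}=\{a_{1},b_{1},i+1\},\ \ S_{2i}=\{a_{2},b_{2},i\}.
\]
For a real weighting $f$ of the vertices, let $\Sigma$ be the total weight and
let $d(z)=f(\Gamma(z))$ be the weighted degree. Counting how often each vertex
is covered, we find that
\begin{align}
d(j-i)+d(j)+d(j+i) & =\Sigma+f(j)-f(x)-f(y),\label{id1}\\
d(x)+d(y)+d(j) & =\Sigma+f(a_{t})+f(b_{t})-f(V(A_{i})\setminus\Gamma(j)),\label{id2}\\
d(a_{t})+\sum_{s\neq t}d(b_{s}) & =\Sigma+f(a_{t})-f(b_{t})+f(y),\label{id3}\\
d(z)-d(z^{\ast})+\sum_{p\in S_{z}}d(p) & =\Sigma+f(z).\label{id4}
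\end{align}
In (\ref{id1}), $j\in V(A_{i})\setminus\{1,2i\}$, so that $j-i,j,j+i$ lie in
different sets $P_{t}$. In (\ref{id2}), $j\in P_{t}$. In (\ref{id4}), $z$ is light.

Let $\omega$ give weight $1$ to the light vertices, $3$ to the other vertices of
$A_{i}$, $3i-2$ to $a_{1},a_{2},b_{1},b_{2}$, and $3i-3$ to $a_{3},b_{3}$. Its
total weight is $27i-19$, and all weighted degrees equal $9i-6$.

For light $z$, let $g_{z}$ be $1$ on $S_{z}\cup\{z\}$, $-1$ at $z^{\ast}$, and
$0$ elsewhere. Its total weight is $3$. Applying (\ref{id4}) to the indicators
of single vertices shows that $g_{z}$ gives degree $2$ to $z$ and degree $1$ to
every other vertex. The weightings $\omega$, $\omega-g_{y}$, $\omega-g_{2i}$ and
$\omega-g_{y}-g_{2i}$ therefore confirm the following known fact.

\begin{lemma}
\label{lereg}Every Vega graph of index $i$ has, for some $k'\geq9i-8$, a
positive weighting of total weight $3k'-1$ in which all degrees equal $k'$.
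\end{lemma}

\subsection{The graphs $H_{r}(F)$}

Let $r\geq3$ and let $F$ be a graph with a proper coloring with classes
$F_{1},F_{2},F_{3}$. Add to $F$ a disjoint pentagon $c_{1}\dots c_{5}$ and two
vertices $s,s'$. Join $s$ to the pentagon and to $F_{1}\cup F_{2}$, and join
$s'$ to $c_{1}$, $c_{2}$ and $F_{3}$. Let $H_{r}(F)$ be the join of the
resulting graph with $K_{r-3}$.

\begin{lemma}
\label{legadget}Let $T$ be a triangle-free graph.

(a) If $r\geq2$ and $J$ is not bipartite, every homomorphism
$J\vee K_{r-2}\to T\vee K_{r-2}$ maps $K_{r-2}$ onto $K_{r-2}$ and $J$ into $T$.

(b) Every homomorphism $H_{r}(F)\to T\vee K_{r-2}$ maps $F$ into $T$. Such a
homomorphism exists if $F\to T$ and $T$ contains a pentagon.

(c) Both $H_{r}(F)$ and $H_{r}(F)+ss'$ are $(r+1)$-chromatic, with critical edge
$c_{1}c_{2}$.
\end{lemma}

\begin{proof}
(a) In $J\vee K_{r-2}$, the neighborhood of a vertex of $K_{r-2}$ has chromatic
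number at least $r$. In $T\vee K_{r-2}$, the neighborhood of a vertex of $T$ is
$(r-1)$-colorable. So $K_{r-2}$ is mapped onto $K_{r-2}$, and this forces $J$
into $T$.

(b) By (a), the clique formed by $s$ and $K_{r-3}$ is mapped onto $K_{r-2}$, and
the pentagon is mapped into $T$. As $T$ is triangle-free, $s'$ is not mapped
into $T$. Hence $s'$ has the same image as $s$. The image of each vertex of $F$
is then adjacent to all of $K_{r-2}$, and so lies in $T$. For the second claim,
identify $s$ with $s'$ and map $F$ and the pentagon into $T$.

(c) Both graphs contain $C_{5}\vee K_{r-2}$. After deleting $c_{1}c_{2}$, the
sets
\[
F_{1}\cup\{c_{1},c_{2},c_{4}\},\qquad F_{2}\cup\{c_{3},c_{5},s'\},\qquad F_{3}\cup\{s\}
\]
and the single vertices of $K_{r-3}$ form a proper $r$-coloring.
\end{proof}

Vega graphs are not $3$-colorable, so we shall take for $F$ the product
$\Upsilon_{i}\times K_{3}$. Its vertices are the pairs $(p,t)$ with
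$p\in V(\Upsilon_{i})$ and $t\in\{1,2,3\}$. Two pairs $(p,t)$ and $(p',t')$ are
adjacent if $pp'$ is an edge and $t\neq t'$. The second coordinate is a proper
coloring, and the first is a homomorphism to $\Upsilon_{i}$.

\begin{lemma}
\label{leprod}If $T$ is triangle-free and $\psi:\Upsilon_{i}\times K_{3}\to T$
is a homomorphism, then $\psi$ is injective on each of the three color classes,
and $T$ contains an induced hexagon.
\end{lemma}

\begin{proof}
Any two vertices of $K_{3}$, equal or not, are joined by a walk of length $3$.
By (\ref{walk}), so are $(p,t)$ and $(p',t')$ whenever $p\neq p'$. Their images
are distinct, since $T$ is triangle-free.

Now consider the hexagon on the vertices $(a_{t},1)$ and $(b_{t},2)$,
$t=1,2,3$. Its six vertices have distinct images. Any two nonconsecutive
vertices have a common neighbor; for $(a_{t},1)$ and $(b_{t},2)$ take $(j,3)$
with $j\in P_{t}$. Hence the image of the hexagon is induced.
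\end{proof}

\section{Infinitely many linear thresholds}

The aim of this section is Theorem \ref{thlin}. Its upper bound rests on the
following result, which finds many copies of $\Upsilon_{i}$ in a dense subgraph
of a blow-up of $\Upsilon_{i}$.

\begin{theorem}
\label{thvega}Let $i\geq2$ and $k=9i-5$. Let $T$ be a Vega graph of order at
least $3i+7$, and let $\varphi:G\to T$ be a homomorphism that is surjective on
vertices. Suppose that every vertex of $G$ has at least $\delta$ neighbors in a
set $W\subset V(G)$, and that
\[
\rho=(3k-1)\delta-k|W|>0.
\]
Then $T=\Upsilon_{i}$, and $G[W]$ contains at least $\rho^{3i+7}$ copies of
$\Upsilon_{i}$.
\end{theorem}

\begin{proof}
Weight $T$ by $f(z)=|W\cap\varphi^{-1}(z)|$ and set $e(z)=d(z)-\delta$. Since
$\varphi$ is surjective, $e(z)\geq0$ for all $z$. Moreover, a vertex of
$\varphi^{-1}(z)$ is nonadjacent to at most $e(z)$ vertices of
$W\cap\varphi^{-1}(\Gamma(z))$.

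Summing the inequalities $d(z)\geq\delta$ with the weights of Lemma \ref{lereg},
we get $(3k'-1)\delta\leq k'|W|$. As $\rho>0$, this forces $k'<k$. Thus $T$ has
index at most $i$, and its order shows that $T=\Upsilon_{i}$.

Set $\sigma=3\delta-|W|$, which is positive. Using the weighting $\omega$, we obtain
\begin{equation}
\sum_{z}e(z)\leq\sum_{z}\omega(z)e(z)=(k-1)|W|-(3k-4)\delta=\sigma-\rho.\label{sume}
\end{equation}

Next we bound $f$ from below. By (\ref{id1}), every
$j\in V(A_{i})\setminus\{1,2i\}$ satisfies
\begin{equation}
f(j)\geq\sigma+f(x)+f(y).\label{fj}
\end{equation}
Adding (\ref{id2}) and (\ref{id3}) gives, for $j\in P_{t}$,
\[
2f(a_{t})\geq2\sigma+f(V(A_{i})\setminus\Gamma(j))-f(y).
\]
The set $V(A_{i})\setminus\Gamma(j)$ has $2i-1\geq3$ vertices, so one of them
satisfies (\ref{fj}). Hence $f(a_{t})\geq\sigma$. The automorphism exchanging
$x$ with $y$ and each $a_{t}$ with $b_{t}$ gives $f(b_{t})\geq\sigma$ in the
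same way. Thus $f(z)\geq\sigma$ unless $z$ is light. For light $z$, identity
(\ref{id4}) gives
\begin{equation}
f(z)\geq\sigma+e(z)-e(z^{\ast}).\label{flight}
\end{equation}

Order the vertices of $\Upsilon_{i}$ so that $e$ is nondecreasing. For each $z$
in turn, choose a vertex of $W\cap\varphi^{-1}(z)$ adjacent to the vertices
already chosen for the neighbors of $z$. The number of choices is at least
\[
f(z)-\sum_{p\text{ before }z}e(p).
\]
We claim that this is at least $\rho$. If $f(z)\geq\sigma$, the claim follows
from (\ref{sume}). Otherwise $z$ is light, and (\ref{flight}) shows that
$e(z^{\ast})>e(z)$, so $z^{\ast}$ comes after $z$. The sum is then at most
$\sigma-\rho-e(z^{\ast})$, while $f(z)\geq\sigma-e(z^{\ast})$. So there are at
least $\rho$ choices at each of the $3i+7$ steps.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{thlin}For $r\geq3$ and $i\geq2$, the graph
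$H=H_{r}(\Upsilon_{i}\times K_{3})$ has chromatic number $r+1$ and
\[
\dl(H)=\gamma_{r}(9i-5).
\]
\end{theorem}

\begin{proof}
Set $k=9i-5$. The graph $\Upsilon_{i}$ contains the pentagon
$x,a_{1},1,b_{1},y$. So, by Lemma \ref{legadget}, $H$ is $(r+1)$-chromatic, has
a critical edge, and satisfies
\begin{equation}
H\to\Upsilon_{i}\vee K_{r-2}.\label{hom}
\end{equation}

\emph{(a) The upper bound.} We verify the hypothesis of Theorem \ref{thup}. Fix
$\eta>0$ and let $G$ be a $K_{r+1}$-free graph containing $H$, with
\[
D=n-\delta(G)\leq(1-\gamma_{r}(k)-\eta)n.
\]
Apply Theorem \ref{thBT} to a maximal $K_{r+1}$-free graph on $V(G)$ containing
$G$. This gives a homomorphism $\varphi:G\to T\vee K_{r-2}$ that is surjective
on vertices. By Lemmas \ref{legadget}(b) and \ref{leprod}, $T$ has an induced
hexagon and at least $3i+7$ vertices. In particular, it is a Vega graph.

Let $U=\varphi^{-1}(T)$, and let $I_{1},\dots,I_{r-2}$ be the preimages of the
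vertices of $K_{r-2}$. Each $I_{t}$ is independent, so $|I_{t}|\leq D$. Two
vertices mapped to the ends of an edge of $T$ have no common neighbor in $U$, so
$|U|\leq2D$.

Choose a clique $z_{1},\dots,z_{r-2}$ with $z_{t}\in I_{t}$, one vertex at a
time. Any vertex adjacent to $z_{1},\dots,z_{t-1}$ and lying outside
$U\cup I_{t+1}\cup\dots\cup I_{r-2}$ may serve as $z_{t}$. Hence each step has
at least $n-(r-1)D\geq n/(2r-1)$ choices.

The common neighborhood $W$ of this clique lies in $U$, and $|W|\geq n-(r-2)D$.
Every vertex of $U$ has at least $\delta=|W|-D$ neighbors in $W$, and
\begin{align*}
(3k-1)\delta-k|W| & =(2k-1)|W|-(3k-1)D\\
& \geq(2k-1)n-((2k-1)r-k+1)D\geq\eta n.
\end{align*}
Theorem \ref{thvega}, applied to $G[U]$, gives at least $(\eta n)^{3i+7}$ copies
of $\Upsilon_{i}$ in $G[W]$. Therefore $G$ contains at least
\[
\left(\frac{n}{2r-1}\right)^{r-2}(\eta n)^{3i+7}
\]
copies of $\Upsilon_{i}\vee K_{r-2}$. By (\ref{hom}) and (\ref{box}), there are
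$\Omega(n^{h})$ homomorphisms $H\to G$, as required.

\emph{(b) The lower bound.} The weighting $f=\omega+g_{x}$ of $\Upsilon_{i}$
vanishes at $y$ and is a positive integer elsewhere. Its total weight is $3k-1$,
and all its degrees, including that of $y$, are at least $k$.

Take integers $N\geq M\geq h$. Let $G$ be the blow-up of
$\Upsilon_{i}\vee K_{r-2}$ in which $y$ is replaced by $M$ vertices, every other
$z\in V(\Upsilon_{i})$ by $f(z)N$ vertices, and every vertex of $K_{r-2}$ by
$(2k-1)N$ vertices. Then
\[
n=((2k-1)r-k+1)N+M,\qquad n-\delta(G)\leq(2k-1)N+M.
\]
So for any fixed $\gamma<\gamma_{r}(k)$ we have $\delta(G)\geq\gamma n$ once
$M/N$ is small.

Fix a homomorphism (\ref{hom}) and choose uniformly at random a copy of $H$ in
$G$ that follows it. Each edge of $H$ is uniformly distributed over at least
$MN$ edges of $G$. Hence any set of fewer than $MN/h^{2}$ edges is avoided by
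some copy, and $G$ is $\varepsilon$-far from being $H$-free with
\[
\varepsilon=\frac{MN}{h^{2}n^{2}}=\Theta(M/N).
\]

On the other hand, every copy of $H$ in $G$ gives a homomorphism
$H\to\Upsilon_{i}\vee K_{r-2}$. By Lemmas \ref{legadget}(b) and \ref{leprod}, it
maps each color class of $\Upsilon_{i}\times K_{3}$ bijectively onto
$V(\Upsilon_{i})$. So the copy has at least three vertices in the class of $y$.
The number of copies is therefore at most
\[
h^{3}M^{3}n^{h-3}=O(\varepsilon^{3}n^{h}).
\]
Letting $M/N\to0$, we conclude that $\dl(H)\geq\gamma$.
\end{proof}

The first of these graphs is $4$-chromatic and $K_{4}$-free, and has $46$
vertices. Its threshold is $38/63$, whereas $\dl(K_{4})=3/5$. We do not
determine the whole set of values of $\dl$.

\section{A theorem about polynomial thresholds}

To defeat a polynomial bound we force every copy of $H$ to pass through five
small classes. On these classes we place Alon's version \cite{Alo} of the
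construction of Ruzsa and Szemer\'{e}di. We use the following Behrend-type fact
from \cite{Alo}: there are sets $B\subset\{1,\dots,L\}$ with $|B|=L^{1-o(1)}$ in
which $\beta_{1}+\beta_{2}+\beta_{3}+\beta_{4}=4\beta_{5}$ holds only when all
the $\beta_{j}$ are equal.

\begin{theorem}
\label{thpoly}If $r\geq2$, $m\geq17$ and $m\equiv7\pmod{10}$, then
\[
\gamma_{r}(m+35)\leq\dpo(A_{m}\vee K_{r-2})\leq\gamma_{r}(m).
\]
In particular, $\dpo$ takes infinitely many values greater than $\theta_{r}$ on
$(r+1)$-chromatic graphs.
\end{theorem}

\begin{proof}
Set $H=A_{m}\vee K_{r-2}$. Since $\chi(A_{m})=3$, we have $\chi(H)=r+1$.

\emph{(a) The upper bound.} Suppose that $G$ is $K_{r+1}$-free and contains $H$.
Let $D=n-\delta(G)$, and let $W$ be the common neighborhood of the clique
$K_{r-2}$ of this copy. Each vertex of $W$ is adjacent to an independent subset
of $A_{m}$, and so to at most $m$ of its vertices. Hence
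$(3m-1)(|W|-D)\leq m|W|$. Together with $|W|\geq n-(r-2)D$, this gives
$\delta(G)\leq\gamma_{r}(m)n$. Thus the hypothesis of Theorem \ref{thup} holds
vacuously for $\gamma_{0}=\gamma_{r}(m)$.

\emph{(b) The lower bound.} Set $k=m+35$ and $3m-1=10\ell$, so that $\ell\geq5$.
For $t=0,\dots,4$ define the vertices
\[
q_{t}=4t\ell,\qquad p_{t}=q_{t}+5\ell,\qquad p_{t}'=p_{t}+1
\]
of $A_{m}$. These fifteen vertices are distinct, $q_{0}\dots q_{4}$ is a
pentagon, and $q_{t}$ is adjacent to $p_{t}$ and $p_{t}'$. Their differences are
$0$ or $\pm1$ modulo $\ell$, whereas $m=3\ell+(\ell+1)/3$. So no two of them
differ by $m$.

Let $e(q_{t})=3$, $e(p_{t})=e(p_{t}')=2$, and $e(z)=0$ for all other $z$. Set
\[
f(z)=1+e(z-m)+e(z)+e(z+m).
\]
Then $f(q_{t})=4$ and $f(p_{t})=f(p_{t}')=3$, and the total weight is $3k-1$. By
(\ref{cover}), $f(\Gamma(z))=k+e(z)$ for all $z$.

Blow up $H$, replacing each $z\in V(A_{m})$ by a set $V_{z}$ of size $f(z)N$ and
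each vertex $z$ of $K_{r-2}$ by a set $V_{z}$ of size $(2k-1)N$. Split each
$V_{q_{t}}$ into halves. Delete all edges between the first half and
$V_{p_{t}}$, and all edges between the second half and $V_{p_{t}'}$. For
$z\in V(A_{m})$, a vertex of $V_{z}$ loses $e(z)N$ neighbors. So every vertex is
now nonadjacent to at most $(2k-1)N$ vertices.

Next take five copies of $\mathbb{Z}_{5L}$ and place across them the pentagons
\[
(u,u+\beta,u+2\beta,u+3\beta,u+4\beta),\qquad u\in\mathbb{Z}_{5L},\ \beta\in B.
\]
They are edge-disjoint. By the choice of $B$, they are the only pentagons that
are \emph{transversal}, that is, meet all five parts. Replace every vertex by
$\lambda$ vertices, obtaining a graph $Z$ with parts $Z_{0},\dots,Z_{4}$ of size
$M=5L\lambda$. It has
\begin{equation}
5L|B|\lambda^{5}\leq M^{5}/L^{3}\label{pent}
\end{equation}
transversal pentagons.

Form $G$ by adding $Z$ to the graph above and joining $Z_{t}$ completely to
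$V_{z}$ for every neighbor $z$ of $q_{t}$ in $H$. Then
\[
n=((2k-1)r-k+1)N+5M,\qquad n-\delta(G)\leq(2k-1)N+5M.
\]
Given $\gamma<\gamma_{r}(k)$, fix the ratio $N/M$ to be an integer so large that
$\delta(G)\geq\gamma n$. This ratio does not depend on $L$ or $\lambda$.

Sending $V_{z}$ to $z$ and $Z_{t}$ to $q_{t}$ is a homomorphism $G\to H$. By
Lemma \ref{legadget}(a) and (\ref{walk}), every homomorphism $H\to H$ is
injective, and hence is an automorphism. So every copy of $H$ in $G$ has exactly
one vertex over each vertex of $H$, and an edge over each edge. Its vertex over
$q_{t}$ has neighbors in both $V_{p_{t}}$ and $V_{p_{t}'}$, and therefore lies
in $Z_{t}$. Thus every copy contains a transversal pentagon of $Z$. By
(\ref{pent}), $G$ has $O(n^{h}/L^{3})$ copies of $H$.

Finally, choose uniformly and independently a transversal pentagon of $Z$ and a
vertex of $V_{z}$ for each $z\notin\{q_{0},\dots,q_{4}\}$. These vertices span a
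copy of $H$. An edge of $Z$ belongs to this copy with probability
$5L/(|B|M^{2})$, and any other edge with probability at most $1/M^{2}$. Hence at
least $|B|M^{2}/5L$ edges must be deleted to destroy all copies.

So $G$ is $\varepsilon$-far from being $H$-free with $\varepsilon=L^{-o(1)}$.
For every fixed $C$ we have $L^{-3}=o(\varepsilon^{C})$ as $L\to\infty$, and
therefore $\dpo(H)\geq\gamma$.
\end{proof}

\begin{corollary}
Passing to a subgraph of the same chromatic number $r+1$ can increase $\dl$ for
every $r\geq3$, and can increase $\dpo$ for every $r\geq2$.
\end{corollary}

\begin{proof}
For an $(r+1)$-chromatic graph containing $K_{r+1}$, the hypothesis of Theorem
\ref{thup} holds vacuously with $\gamma_{0}=\theta_{r}$. If $H$ is a graph of
Theorem \ref{thlin}, then $H+ss'$ contains $K_{r+1}$. So Lemma
\ref{legadget}(c) gives
\[
\dl(H+ss')\leq\theta_{r}<\dl(H).
\]
If $H$ is a graph of Theorem \ref{thpoly} and $H'$ is a complete
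$(r+1)$-partite graph containing it, then $\dpo(H')\leq\theta_{r}<\dpo(H)$.
\end{proof}

\end{document}
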